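\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\fw}{fw}

\title{The Geometry of the Dual Affine Robinson--Schensted Correspondence}
\author{Claude}
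\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We realize the dual affine Robinson--Schensted correspondence of Huang and Zhang on affine Springer fibers. For every partition $\mu$ and every minimal element $\gamma$ of type $\mu$, we show that the generic relative position of two components of the affine Springer fiber of $\gamma$ is given by the inverse of this correspondence, and equally by the inverse affine matrix ball construction. The latter was known for rectangular $\mu$. It follows that in affine type $A$ Lusztig's two definitions of $S$-cells agree and give the two-sided Kazhdan--Lusztig cells. We describe the image of the correspondence by linear inequalities and give a closed formula for its inverse. We also settle the conjecture of Huang and Zhang on Jordan types: it holds for a very general operator, and it holds on a nonempty Zariski open set exactly when the inequalities are strict.
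\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Steinberg \cite{St} showed that the Robinson--Schensted correspondence computes relative positions of flags. The components of a Springer fiber for $GL_n$ are indexed by standard Young tableaux, and generic flags in two components are in the position given by the permutation with those two tableaux. The same correspondence describes the Kazhdan--Lusztig cells of $S_n$. Fomin's growth diagrams refine Steinberg's theorem, since they record the Jordan types of a generic nilpotent operator on all intersections of the two flags \cite{BF}.

Lusztig \cite{Lu20} proposed two affine versions of the resulting partition of a Weyl group into \emph{$S$-cells}. The first sorts elements $w$ by the stratum of a generic operator contracting two affine flags in position $w$. The second fixes $\gamma$ in a minimal stratum and collects the generic relative positions of pairs of components of the affine Springer fiber $Fl_\gamma$. He conjectured that the two agree for every such $\gamma$. Finkelberg, Kazhdan and Varshavsky \cite{FKV} proved this for generic $\gamma$, in all types. In type $A$ the $S$-cells were expected to be the two-sided cells; for the related $\tilde S$-cells this is a result of Lawton \cite{La}, see \cite[0.2]{FKV}.

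The combinatorial counterpart is the affine Robinson--Schensted correspondence of Shi \cite{Shi91}. It was made bijective by Honeywill \cite{Ho}, and Chmutov, Pylyavskyy and Yudovina \cite{CPY} described it by the affine matrix ball construction. Boixeda Alvarez, Ying and Yue \cite{BYY} proved that this construction computes relative positions in $Fl_\gamma$ when the type of $\gamma$ is a rectangle, confirming a case of a conjecture of Bezrukavnikov. For general types, Boixeda Alvarez and Hoang \cite{BH} recently showed that the number of components modulo translations equals the number of left cells, and they list the link with the matrix ball construction as expected. Huang and Zhang \cite{HZ} attached to each affine permutation $w$ a growth diagram $\Gamma_w$, and extracted from it a bijection $w\mapsto(\bar P,\bar Q,\lambda,N_0)$, the \emph{dual} affine Robinson--Schensted correspondence. They conjectured that $\Gamma_w$ consists of Jordan types.

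In this paper we prove the affine form of Steinberg's theorem for all shapes and all minimal $\gamma$. We index the components of $Fl_\gamma$ by periodic lattice paths. The generic relative position $w$ of the components indexed by $p$ and $p'$ is then determined by an explicit formula
\[
\Gamma_w(i,j)_1+\dots+\Gamma_w(i,j)_k=\max_{|I|\le k}\big(A^p_I(i)-B^{p'}_I(j)\big),
\]
which does not involve $\gamma$. This strengthens the main theorem of \cite{HZ} in three ways. The bijection becomes a relative position map, it acquires a closed inverse, and its compatibility conditions are replaced by one linear inequality for each pair of equal adjacent parts. We then show that $w$ is also the output of the inverse matrix ball construction. In affine type $A$, this proves Lusztig's conjecture with no genericity assumption and identifies $S$-cells with two-sided cells.

The conjecture of Huang and Zhang asks for one open set of operators having all the predicted Jordan types. We show that a very general operator has them, and we give an explicit one. A nonempty Zariski open set need not exist, already for $n=2$, and we determine exactly when it does.

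Several ingredients are adapted from earlier work. The computation of Jordan types by minors and paths goes back to Gansner \cite{Ga}; we add planarity to exclude cancellation among periodic entries. Our decomposition of $Fl_\gamma$ is that of \cite[\S5]{KL}, see also \cite{BH}. Comparing its versions for different orderings follows the theory of Mirkovi\'c--Vilonen polytopes \cite{Eh,Ka}. Lemma~\ref{lem:steinberg} is Steinberg's dimension argument, whose affine form underlies \cite{FKV}. Descriptions of periodic growth diagrams by asymptotic data appear in \cite{IMS,IMSS}, and our inequalities correspond to the dominance conditions of \cite{CPY}.

Section~\ref{sec:background} recalls growth diagrams and affine flags. Section~\ref{sec:main} states the main theorem (Theorem~\ref{thm:main}), and Section~\ref{sec:proof} proves it. Section~\ref{sec:KL} treats the matrix ball construction (Theorem~\ref{thm:ambc}) and cells (Corollary~\ref{cor:cells}). Section~\ref{sec:conj} resolves the conjecture on Jordan types (Theorem~\ref{thm:conj}).

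\section{Growth Diagrams and Affine Flags}\label{sec:background}

This section is expository. We write $[k]=\{1,\dots,k\}$, $v(I)=\sum_{r\in I}v_r$ for a vector $v$, and $|\lambda|_k=\lambda_1+\dots+\lambda_k$. Partitions are compared in dominance order.

\subsection{Growth Diagrams}
Let $\tilde S_n$ be the group of bijections $w:\Z\to\Z$ with $w(i+n)=w(i)+n$, and let $\tilde S_n^{(0)}$ be the affine Weyl group inside it. The \emph{balls} of $w$ are the points $b=(\val b,\pos b)=(w(j),j)$, drawn in matrix coordinates. We write $b\prec b'$ if both coordinates of $b$ are smaller. Translation of balls always means translation by multiples of $(n,n)$.

A \emph{stream} is a translation invariant chain. Let $d_k(w)$ be the largest number of translation classes in a union of $k$ streams. By Greene's theorem \cite{Gr} for the Shi poset, $d_k(w)=|\mu(w)|_k$ for a partition $\mu(w)\vdash n$, the \emph{shape} of $w$. The two-sided cells of $\tilde S_n^{(0)}$ are the fibers of $w\mapsto\mu(w)$ \cite{Lu85,Shi86}; see also \cite{CPY}.

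The \emph{Greene shape} of a finite poset is the partition $\lambda$ for which $|\lambda|_k$ is the largest size of a union of $k$ chains.

\begin{theorem}[Gansner \cite{Ga}, Saks; see \cite{BF}]\label{thm:GS}
Let $\B$ be a finite poset. A generic matrix $(x_{bb'})$ with $x_{bb'}=0$ unless $b\prec b'$ has the Greene shape of $\B$ as its Jordan type. Hence every such matrix has Jordan type at most the Greene shape.
\end{theorem}

Let $\B_{ij}$ be the finite set of balls with $\val b\le i$ and $\pos b>j$. By \cite[Lemma 3.2]{HZ} and Greene's theorem, the partition $\Gamma_w(i,j)$ at the vertex $(i,j)$ of the growth diagram is the Greene shape of $\B_{ij}$. Partitions grow by at most one box along each edge going south or west. Label the edge by the column of that box, or by $0$ if there is none. The labels around each tile obey the local rules \cite[\S3.1]{HZ}:
\begin{enumerate}
\item if the north and east labels differ, they are copied to the south and west respectively;
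\item if both equal $a\ge1$, the south and west labels are $a+1$;
\item if both are $0$, the south and west labels are $1$ if the tile is marked, and $0$ otherwise.
\end{enumerate}
Here a tile is marked if its southeast corner is a ball, which happens only in case (3).

\subsection{Affine Flags}
Let $\K=\C((t^{-1}))$ and $\mathcal O=\C[[t^{-1}]]$. The affine flag variety $Fl_n$ consists of the chains $L=(L_i)_{i\in\Z}$ of $\mathcal O$-lattices in $\K^n$ with $\dim L_i/L_{i-1}=1$ and $L_{i+n}=tL_i$. Put $\n_L=\{\eta\in\mathfrak{gl}_n(\K):\eta L_i\subset L_{i-1}\text{ for all }i\}$.

Extend the standard basis by $e_{i+n}=te_i$. Let $E_i$ be the closed span of the $e_a$ with $a\le i$, and let $F_j$ be the closed span of the $e_{w(a)}$ with $a\le j$. A pair $(L,L')$ has \emph{relative position} $w$ if it is conjugate to $(E,F)$. In that case $\dim L_i/(L_i\cap L'_j)=|\B_{ij}|$, and these numbers determine $w$. Writing $e_b=e_{\val b}$, the space $\n_w=\n_E\cap\n_F$ consists of the operators
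\[
\eta e_{b'}=\sum_{b\prec b'}\eta_{bb'}e_b
\]
with translation invariant coefficients. On $V_{ij}=E_i/(E_i\cap F_j)$, the operator $\eta$ acts by the principal submatrix indexed by $\B_{ij}$.

The Zariski topology on $\n_w$ is defined by polynomials in the countably many coordinates $\eta_{bb'}$. A \emph{very general} point of $\n_w$, or of an irreducible variety, is a point outside a countable union of proper closed subsets.

\subsection{Minimal Affine Springer Fibers}
Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a composition of $n$. We call $\gamma\in\mathfrak{gl}_n(\K)$ \emph{minimal of type} $\mu$ if its characteristic polynomial is $f_1\cdots f_\ell$, where $f_r\in\mathcal O[z]$ is Eisenstein of degree $\mu_r$, and factors of equal degree have different constant terms modulo $t^{-2}$.

Put $\R=\C[[z]]$. Each field $K_r=\K[z]/(f_r)$ equals $\C((z))$, and in it $t^{-1}=\phi_r=a_rz^{\mu_r}+\cdots$. The pairs $(\mu_r,a_r)$ are distinct, so the order of vanishing in $z$ satisfies
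\begin{equation}\label{eq:ord}
\ord(\phi_r-\phi_s)=\min(\mu_r,\mu_s)\qquad(r\ne s).
\end{equation}
Fix an identification $\K^n=K_1\oplus\dots\oplus K_\ell$ under which $\gamma$ acts by $z$ and $t^{-1}$ by $\phi=(\phi_1,\dots,\phi_\ell)$. The affine Springer fiber $Fl_\gamma=\{L:\gamma\in\n_L\}$, with its reduced structure, becomes the space of chains of $\R$-lattices in $\C((z))^\ell$ with $\dim L_i/L_{i-1}=1$ and $L_{i+n}=\phi^{-1}L_i$.

For $I\subset[\ell]$, let $K_I=\bigoplus_{r\in I}K_r$ and let $\pr_I$ be the projection onto it. The \emph{degree} of an $\R$-lattice in $K_I$ is its dimension relative to $\R^I$, so that $\deg z^{-1}\R=1$.

\section{Periodic Paths and the Main Theorem}\label{sec:main}

Let $\epsilon_1,\dots,\epsilon_\ell$ be the standard basis of $\Z^\ell$.

\begin{definition}
A \emph{path of content} $\mu$ is a map $p=(p_1,\dots,p_\ell):\Z\to\Z^\ell$ such that every step $p(i)-p(i-1)$ is some $\epsilon_r$ and $p(i+n)=p(i)+\mu$. Its tabloid $\bar T(p)$ has $i\in[n]$ in row $r$ when the $i$-th step is $\epsilon_r$. We set
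\[
X_p=\{L\in Fl_\gamma:\deg\pr_{[k]}L_i=p_1(i)+\dots+p_k(i)\text{ for all }i,k\}.
\]
\end{definition}

A path is determined by $\bar T(p)$ and $p(0)$. Every point of $Fl_\gamma$ lies in exactly one $X_p$.

\begin{definition}\label{def:action}
For $1\le k<\ell$ put
\[
m^p_k(i)=\min_{i\le i'\le i+n}\big(p_k(i')-p_{k+1}(i')\big)+\max(0,\mu_{k+1}-\mu_k),\qquad
s_kp=p-m^p_k\cdot(\epsilon_k-\epsilon_{k+1}).
\]
This is a periodic form of the Lascoux--Sch\"utzenberger reflection. By Lemma~\ref{lem:reflect} below, the $s_k$ define an action of $S_\ell$ on paths which permutes the content. For $I\subset[\ell]$, choose $\pi\in S_\ell$ with $\pi(I)=[\,|I|\,]$ and put
\[
A^p_I=(\pi p)_1+\dots+(\pi p)_{|I|},\qquad B^p_I=A^p_{[\ell]}-A^p_{[\ell]\setminus I}.
\]
The \emph{dual path} $p^\vee$ is obtained by reversing the coordinates of $\pi_0p$, where $\pi_0$ is the longest element. Thus $p\mapsto p^\vee$ is a bijection on paths of content $\mu$, and $p^\vee_1+\dots+p^\vee_k=B^p_{[k]}$.
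\end{definition}

Now let $\mu$ be a partition and let $W_\mu\subset S_\ell$ be its stabilizer. If $\mu_k=\mu_{k+1}$, then $m_k^p$ is the constant $m_k(p)=\min_i(p_k(i)-p_{k+1}(i))$. The group $\Z^\ell\rtimes W_\mu$ acts diagonally on pairs of paths of content $\mu$, with $\Z^\ell$ acting by translations.

\begin{definition}
A pair $(p,q)$ of paths of content $\mu$ is \emph{compatible} if
\begin{equation}\label{eq:compatible}
\min_i\big(p_k(i)-p_{k+1}(i)\big)\ \ge\ \max_j\big(q_k(j)-q_{k+1}(j)\big)\qquad\text{whenever }\mu_k=\mu_{k+1}.
\end{equation}
A pair $(p,p')$ is \emph{dominant} if $m_k(p)\ge m_k(p')$ whenever $\mu_k=\mu_{k+1}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mu\vdash n$, and let $\gamma$ be any minimal element of type $\mu$.
\begin{enumerate}
\item For each $w\in\tilde S_n$ of shape $\mu$ there is a compatible pair $(p,q)$ of content $\mu$, unique up to translation, with
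\begin{equation}\label{eq:asymptotic}
\Gamma_w(i,j)=p(i)-q(j)\qquad\text{for }i-j\gg0.
\end{equation}
This is a bijection from the elements of shape $\mu$ to the compatible pairs modulo translation.
\item The irreducible components of $Fl_\gamma$ are the closures $\overline{X}_p$. The generic relative position $w=w(p,p')$ on $\overline X_p\times\overline X_{p'}$ has shape $\mu$, and it is determined by
\begin{equation}\label{eq:formula}
|\Gamma_w(i,j)|_k=\max_{I\subset[\ell],\ |I|\le k}\big(A^p_I(i)-B^{p'}_I(j)\big)\qquad(i,j\in\Z,\ k\ge1).
\end{equation}
For a very general pair $(L,L')$ in this product, $\gamma$ has Jordan type $\Gamma_w(i,j)$ on $L_i/(L_i\cap L'_j)$ for all $i,j$.
\item The fibers of $(p,p')\mapsto w(p,p')$ are the orbits of $\Z^\ell\rtimes W_\mu$, and each contains a dominant pair. The pair $(p,p')$ is dominant if and only if $(p,p'^\vee)$ is compatible. In that case $w(p,p')$ corresponds to $(p,p'^\vee)$ under (1).
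\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:dictionary}
Part (1) is the dual affine Robinson--Schensted correspondence in new coordinates. The colors of \cite{HZ} record the rows in which boxes are added, and they repeat from the first stable window on \cite[Lemmas 4.1 and 4.5]{HZ}. So the tuple $(\bar P,\bar Q,\lambda,N_0)$ of \cite[Theorem 3.16]{HZ} is related to $(p,q)$ as follows. We have $\bar P=\bar T(p)$, the tabloid $\bar Q$ is $\bar T(q)$ with each entry $j$ replaced by $n+1-j$, and
\[
\lambda-(N_0-2)\mu=p(0)-q(0).
\]
Thus the two tabloids and this vector determine $w$, and they are subject only to \eqref{eq:compatible}.
\end{remark}

\begin{example}\label{ex:main}
For $w=[10,3,-3,12]$, Huang and Zhang find $\bar P=13/2/4$, $\bar Q=12/3/4$, $\lambda=(6,6,5)$ and $N_0=7$. We may take $p(0)=(-4,1,0)$ with steps $\epsilon_1,\epsilon_2,\epsilon_1,\epsilon_3$, and $q(0)=0$ with steps $\epsilon_3,\epsilon_2,\epsilon_1,\epsilon_1$. Condition \eqref{eq:compatible} reads $1\ge0$. Here $q=p'^\vee$, where $p'(0)=0$ and $p'$ has steps $\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_1$. All $B_I^{p'}(0)$ vanish, and at $(i,j)=(3,0)$ the maxima in \eqref{eq:formula} are $A^p_{\{2\}}(3)=2$ and $A^p_{\{2,3\}}(3)=3$. So $\Gamma_w(3,0)=(2,1)$, which is the shape of the word $3,-3,1$.
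\end{example}

\section{Proof of Main Results}\label{sec:proof}

\subsection{From Paths to Growth Diagrams}

\begin{lemma}\label{lem:extend}
For every compatible pair $(p,q)$ there is $w\in\tilde S_n$ satisfying \eqref{eq:asymptotic}.
\end{lemma}

\begin{proof}
For $i-j\gg0$, the vector $\Lambda(i,j)=p(i)-q(j)$ is a partition with $\ell$ positive parts. This uses \eqref{eq:compatible} when $\mu_k=\mu_{k+1}$ and linear growth otherwise. Consider a tile in this region. If its north and east edges add boxes in the same row, it obeys rule (2). If not, the two boxes lie in different columns and it obeys rule (1).

The local rules are reversible: the three other corners of a tile determine its northeast corner and whether it is marked. So $\Lambda$ extends uniquely to $\Z^2$, and $\Lambda(i+n,j+n)=\Lambda(i,j)$.

Moving east along a row of tiles, the labels of the vertical edges drop by $0$ or $1$ at each step. The marked tiles are those where they drop from $1$ to $0$. Suppose that the edges from $(i-1,j')$ to $(i,j')$ have the same label $a\ge1$ for all $j\le j'\le j+n$. Then none of the $n$ tiles between them has north label $a$, so $\Lambda(i-1,j)$ and $\Lambda(i-1,j+n)$ have the same $a$-th column. But
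\[
\Lambda(i-1,j)=\Lambda(i-1+n,j+n)\supset\Lambda(i,j+n),
\]
and the last partition has a longer $a$-th column. This contradiction shows that the labels eventually vanish. They are positive far to the west, so each row has exactly one marked tile. The same holds for columns by symmetry.

The marked tiles therefore define some $w\in\tilde S_n$. Far to the northeast all labels vanish and $\Lambda$ is a constant partition $\kappa$. By the local rules, $\Lambda$ has the same labels as $\Gamma_w$. Hence the parts of $\Lambda(i,j)$ are those of $\Gamma_w(i,j)$ together with those of $\kappa$. All parts of $\Lambda(i,j)$ tend to infinity with $i-j$, so $\kappa$ is empty.
\end{proof}

\subsection{Generic Operators}
Theorem~\ref{thm:GS} does not give the generic Jordan type on $V_{ij}$, because the entries of $\eta\in\n_w$ repeat periodically. We exhibit a periodic matrix that attains the bound. Define $\eta^\circ\in\n_w$ by
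\[
\eta^\circ_{bb'}=\binom{x+y}{x},\qquad b'-b=(x,y),\quad b\prec b'.
\]

\begin{prop}\label{prop:binomial}
For every finite set $\B$ of balls, the principal submatrix of $\eta^\circ$ indexed by $\B$ has the Greene shape of $\B$ as its Jordan type. The $\eta\in\n_w$ with this property form a Zariski open set.
\end{prop}

\begin{proof}
Let $N$ be the submatrix, $\nu$ its Jordan type and $\lambda$ the Greene shape. By Theorem~\ref{thm:GS} and semicontinuity of ranks, it suffices to prove $|\nu|_k\ge|\lambda|_k$ for all $k$.

Consider lattice paths with steps $(1,0)$ and $(0,1)$ between two lines $x+y=\pm M$ that enclose $\B$. Give a path the weight $(1+u)^m$, where $m$ is the number of balls of $\B$ on it. Let $G(u)$ be the matrix of total weights of paths from the points of one line to those of the other. The balls on a path form a chain, and $N_{bb'}$ counts the paths from $b$ to $b'$. Expanding the weights therefore gives
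\[
G(u)=G(0)+U\,(u^{-1}-N)^{-1}\,U'
\]
with constant matrices $U,U'$. The Smith form of $u^{-1}-N$ over $\C[u^{-1}]$ has entries $u^{-\nu_r}$ and $1$. Hence all minors of $(u^{-1}-N)^{-1}$ of size at most $k$ have degree at most $|\nu|_k$ in $u$. The same bound follows for the $k\times k$ minors of $G$.

Choose $k$ paths that together visit $|\lambda|_k$ balls. Record them by the value $h_r$ of $x-y$ on each antidiagonal, and sort pointwise so that $h_1\le\dots\le h_k$. Put $h'_1=h_1$ and $h'_r=\max(h_r,h'_{r-1}+2)$. The $h'_r$ are disjoint lattice paths.

They visit all the points visited before. Indeed, suppose $h'_r\ne h_r$ on some antidiagonal, and let $m<r$ be the last index with $h'_m=h_m$ there. Then $h'_m,\dots,h'_{r-1}$ are consecutive points, and $h'_m\le h_r\le h'_{r-1}$.

By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the minor of $G$ given by the endpoints of the $h'_r$ is the sum of the weights of all disjoint families with these endpoints. All coefficients are nonnegative, so its degree is at least $|\lambda|_k$.
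\end{proof}

\begin{prop}\label{prop:newton}
All $\eta$ in a nonempty Zariski open subset of $\n_w$ are minimal of type $\mu(w)$.
\end{prop}

\begin{proof}
Write $\mu=\mu(w)$ and $d_k=|\mu|_k$. Each coordinate $\eta_{bb'}$ occurs linearly in a single entry of the $n\times n$ matrix $\eta$. So the coefficient of $z^{n-d}t^{-k}$ in $\det(z-\eta)$ is homogeneous of degree $d$ and has degree at most one in each coordinate. Its monomials correspond bijectively to the following data: a translation invariant set $U$ of balls with $d$ classes, and a translation equivariant permutation $\tau$ of $U$ with $\tau b\prec b$ and with $k$ orbits.

Such a set $U$ is a union of $k$ chains, so its antichains have at most $k$ elements. Label $b\in U$ by the largest size of an antichain of $U$ in which $b$ has the least position. This splits $U$ into at most $k$ streams, so $d\le d_k$. Conversely, an optimal family of $k\le\ell$ disjoint streams shows that the coefficient $c_k$ of $z^{n-d_k}t^{-k}$ is a nonzero polynomial. Thus the generic Newton polygon passes through all the points $(d_k,k)$ and has slopes $1/\mu_r$.

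Let $\mu_{k_0+1}=\dots=\mu_{k_1}=m$ be a maximal run of equal parts. The polynomial of the corresponding edge, in the variable $u=t^{-1}z^{-m}$, is
\[
R(u)=\sum_{k=k_0}^{k_1}c_ku^{k-k_0}.
\]
Suppose its discriminant vanishes identically. By Gauss's lemma, $R$ is divisible by the square of a polynomial in $u$ and the $\eta_{bb'}$ of positive degree in $u$. That polynomial cannot involve any $\eta_{bb'}$, since $R$ has degree at most one in each. So $R(u_0)=0$ identically for some $u_0\in\C$. This is impossible, because the $c_k$ are nonzero and homogeneous of distinct degrees.

Hence generically every edge polynomial has distinct nonzero roots. By Newton's method, each root gives one Eisenstein factor of degree $m$, and the root is the number $a_r$ of that factor.
\end{proof}

\subsection{Components}
In the next two lemmas $\mu$ is any composition. In order to pass to subquotients, we also allow zero steps in paths and repeated terms in flags.

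\begin{lemma}\label{lem:cells}
Let $\hat p=(p_2,\dots,p_\ell)$. The map $X_p\to X_{\hat p}$, $L\mapsto\hat L=L\cap K_{[\ell]\setminus1}$, is a vector bundle of rank $\sum_{s>1}\min(\mu_1,\mu_s)$. Consequently the $\overline X_p$ are the distinct irreducible components of $Fl_\gamma$.
\end{lemma}

\begin{proof}
A point over $\hat L$ has the form $L_i=\R z^{-p_1(i)}(1,x_i)+\hat L_i$, where $x_i\in K_{[\ell]\setminus1}$ is determined modulo $z^{p_1(i)}\hat L_i$. With $\psi=\phi_1\phi^{-1}$, the conditions of inclusion and periodicity read
\begin{equation}\label{eq:glue}
x_i-x_{i-1}\in z^{p_1(i-1)}\hat L_i,\qquad x_{i+n}=\psi x_i.
\end{equation}
Let $\Delta(x_1,\dots,x_n)=(x_i-x_{i-1})_{i\in[n]}$, where $x_0=\psi^{-1}x_n$. Its determinant is $\prod_{s>1}(1-\phi_s/\phi_1)\ne0$. The fiber is the quotient of lattices
\[
\Delta^{-1}\Big(\bigoplus_{i\in[n]}z^{p_1(i-1)}\hat L_i\Big)\Big/\bigoplus_{i\in[n]}z^{p_1(i)}\hat L_i.
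\]
By \eqref{eq:ord}, its dimension is $(\ell-1)\mu_1+\ord\det\Delta=\sum_{s>1}\min(\mu_1,\mu_s)$. Both lattices vary algebraically with $\hat L$, so we obtain a vector bundle.

By induction, all $X_p$ are irreducible of the same dimension. They are locally closed, because $\deg\pr_IL_i$ is lower semicontinuous in $L$. They partition $Fl_\gamma$, and a subvariety of finite type meets only finitely many of them. The last assertion follows.
\end{proof}

\begin{lemma}\label{lem:reflect}
If the factors $K_k$ and $K_{k+1}$ are interchanged, the component $\overline X_p$ receives the label $s_kp$. Hence the $s_k$ define an action of $S_\ell$ on paths. On $\overline X_p$ we have
\[
\deg\pr_IL_i\le A^p_I(i),\qquad\deg(L_i\cap K_I)\ge B^p_I(i),
\]
with equality for all $i$ and $I$ on a dense open subset.
\end{lemma}

\begin{proof}
Only the $k$-th partial sum of the label can change. Its new value at $i$ is the maximum over $X_p$ of $\deg\pr_{[k-1]\cup\{k+1\}}L_i$. This degree is
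\[
p_1(i)+\dots+p_{k-1}(i)+\deg\pr_{k+1}L''_i,\qquad L''=\pr_{[k+1]}L\cap(K_k\oplus K_{k+1}).
\]
The map $L\mapsto L''$ is onto $X_{(p_k,p_{k+1})}$, as one sees by taking direct sums with the chains $z^{-p_r(i)}\R\subset K_r$.

Put $h=p_k-p_{k+1}$ and $\psi=\phi_k/\phi_{k+1}$. By \eqref{eq:glue}, the chain $L''$ is described by a sequence $x_i\in\C((z))$ with $x_{i+n}=\psi x_i$ and $\ord(x_i-x_{i-1})\ge\min(h(i-1),h(i))$. Moreover
\[
\deg\pr_{k+1}L''_i=p_k(i)-\min(\ord x_i,h(i)).
\]
Any $n$ consecutive differences can be chosen freely within these bounds, and those following $x_i$ add up to $(\psi-1)x_i$. By \eqref{eq:ord}, $\ord(\psi-1)=-\max(0,\mu_{k+1}-\mu_k)$. So the least possible value of $\ord x_i$ is $m_k^p(i)$. This is at most $h(i)$, because $h(i+n)=h(i)+\mu_k-\mu_{k+1}$. Hence the new $k$-th coordinate is $p_k-m_k^p$, as claimed.

A component has exactly one label for each ordering of the factors, so the $s_k$ satisfy the relations of $S_\ell$. Ordering the factors in $I$ first shows that $A_I^p(i)$ is the generic value of $\deg\pr_IL_i$. In particular it does not depend on the choice of $\pi$ in Definition~\ref{def:action}. The remaining claims follow from semicontinuity, periodicity, and the identity $\deg L_i=\deg(L_i\cap K_I)+\deg\pr_{[\ell]\setminus I}L_i$.
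\end{proof}

From now on $\mu$ is a partition. Choose $c=c(p)\in\Z^\ell$ with $c_k-c_{k+1}=m_k(p)$ whenever $\mu_k=\mu_{k+1}$.

\begin{lemma}\label{lem:symmetry}
The functions $A^p_I-c(I)$ and $B^p_I-c(I)$ depend only on the $W_\mu$-orbit of $I$. For $\pi\in W_\mu$, the path $\pi p$ is a translate of $p$, and we may take $c(\pi p)=\pi c(p)$. If $\mu_k=\mu_{k+1}$, then $\max_j(p_k^\vee(j)-p_{k+1}^\vee(j))=m_k(p)$.
\end{lemma}

\begin{proof}
The definitions give $A^{\pi p}_{\pi I}=A^p_I$ for $\pi\in S_\ell$, and $A^{p+v}_I=A^p_I+v(I)$ for $v\in\Z^\ell$. If $\mu_k=\mu_{k+1}$, then $s_kp=p-m_k(p)(\epsilon_k-\epsilon_{k+1})$. This gives the second assertion. It also gives, for $k,k+1\notin J$,
\[
A^p_{J\cup\{k\}}-A^p_{J\cup\{k+1\}}=m_k(p),
\]
which proves the first assertion. This identity holds for any content with $\mu_k=\mu_{k+1}$. Applying it to $\pi_0p$, in which the two rows occur in the opposite order, we get
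\[
\min_j\big(p^\vee_{k+1}(j)-p^\vee_k(j)\big)=A^p_{J\cup\{k+1\}}-A^p_{J\cup\{k\}}=-m_k(p).\qedhere
\]
\end{proof}

In particular, $(p,p')$ is dominant if and only if $(p,p'^\vee)$ is compatible. Writing $c'=c(p')$, this happens exactly when $c-c'$ is weakly decreasing on each run of equal parts of $\mu$.

\subsection{Relative Position}
Let $M,M'$ be $\R$-lattices in $\C((z))^\ell$. There are a basis $(v_r)$ of $M'$ and integers $\sigma_1\ge\dots\ge\sigma_\ell$ such that $(z^{-\sigma_r}v_r)$ is a basis of $M$. Put $\delta_k(M,M')=\sigma_1+\dots+\sigma_k$. This is the least $m$ with $z^m\bigwedge^kM\subset\bigwedge^kM'$, so it is lower semicontinuous. The Jordan type $\nu$ of $z$ on $M/(M\cap M')$ consists of the positive $\sigma_r$. Thus
\begin{equation}\label{eq:jordan}
|\nu|_k=\max_{0\le k'\le\min(k,\ell)}\delta_{k'}(M,M').
\end{equation}

\begin{lemma}\label{lem:distance}
For $|I|=k$, let $g_I=\deg\pr_IM-\deg(M'\cap K_I)$. Then $z^{g_I}\bigwedge^k\pr_I$ maps $\bigwedge^kM$ to $\bigwedge^kM'$, and its reduction $\theta_I$ modulo $z$ is nonzero. For $y\in(\C((z))^\times)^\ell$, let $y_I=\prod_{r\in I}y_r$ have leading coefficient $\bar y_I$. Then
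\[
\delta_k(yM,M')\le\max_{|I|=k}(g_I-\ord y_I).
\]
Equality holds if and only if $\sum\bar y_I\theta_I\ne0$, the sum being over the $I$ that attain the maximum. In particular, equality holds for generic $y$ in the torus $T=(\C^\times)^\ell$.
\end{lemma}

\begin{proof}
The map $\bigwedge^k\pr_I$ sends $\bigwedge^kM$ onto the lattice $\bigwedge^k\pr_IM$ in the line $\bigwedge^kK_I$. This line meets $\bigwedge^kM'$ in $\bigwedge^k(M'\cap K_I)$. That proves the first claim. The number $\delta_k(yM,M')$ is the order of the pole of
\[
\textstyle\bigwedge^ky=\sum_Iy_I\bigwedge^k\pr_I
\]
in bases of $\bigwedge^kM$ and $\bigwedge^kM'$, which gives the bound and the criterion for equality. Finally, the characters $y_I$ of $T$ are linearly independent.
\end{proof}

For two paths $p,p'$, put $S_k(i,j)=\max_{|I|=k}(A^p_I(i)-B^{p'}_I(j))$.

\begin{prop}\label{prop:generic}
Let $J^{p,p'}(i,j)$ be the Jordan type of $\gamma$ on $L_i/(L_i\cap L'_j)$ for a very general point $(L,L')$ of $\overline X_p\times\overline X_{p'}$.
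\begin{enumerate}
\item The partial sums of $J^{p,p'}(i,j)$ are given by the right side of \eqref{eq:formula}. At every point of the product, the Jordan type is at most $J^{p,p'}(i,j)$.
\item $J^{p,p'}$ depends only on the $\Z^\ell\rtimes W_\mu$-orbit of $(p,p')$, and each orbit contains a dominant pair.
\item For $i-j\gg0$ we have $0<S_1(i,j)<\dots<S_\ell(i,j)$. The sets attaining $S_k(i,j)$ are then those in the orbit $W_\mu[k]$ that maximize $(c-c')(I)$.
\item If $(p,p')$ is dominant, then $J^{p,p'}(i,j)=p(i)-p'^\vee(j)$ for $i-j\gg0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:reflect} and~\ref{lem:distance}, $\delta_k(L_i,L'_j)\le S_k(i,j)$ on the whole product. The torus $T$ preserves $X_p$, and equality holds at $(yL,L')$ for generic $L$, $L'$ and $y\in T$. So equality holds on a dense open set, and (1) follows from \eqref{eq:jordan}.

For (2), the formula is invariant under the group, and by Lemma~\ref{lem:symmetry} the group $W_\mu$ permutes the entries of $c-c'$.

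For (3), note that $A_I^p(i)-B_I^{p'}(j)=\mu(I)(i-j)/n+O(1)$. Among $k$-element sets, $\mu(I)$ is maximal exactly on $W_\mu[k]$. Now apply Lemma~\ref{lem:symmetry}. For a dominant pair, $[k]$ is a maximizer, which gives (4).
\end{proof}

Taking $k=\ell$ in (1) gives the generic dimension of $L_i/(L_i\cap L'_j)$. So the generic relative position $w(p,p')$ is determined by $J^{p,p'}$ and is independent of $\gamma$. By Theorem~\ref{thm:GS},
\begin{equation}\label{eq:upper}
J^{p,p'}(i,j)\le\Gamma_{w(p,p')}(i,j).
\end{equation}

\begin{lemma}\label{lem:steinberg}
For $w'\ne w$ there is a proper closed subset $Y_{w'}\subset\n_w$ with the following property. If $\eta\in\n_w$, and $(E,F)$ lies on an irreducible subvariety of $Fl_\eta\times Fl_\eta$ with generic relative position $w'$, then $\eta\in Y_{w'}$.
\end{lemma}

\begin{proof}
Let $C_v$ be the Schubert cell of flags $F'$ such that $(E,F')$ has position $v$. Choose $N$ with $t^{-N}\n_E\subset\n_{F'}$ for all $F'\in C_w\cup C_{w'}$, and put $\bar\n=\n_E/t^{-N}\n_E$. For $v\in\{w,w'\}$, let
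\[
Z_v=\{(F',\xi)\in C_v\times\bar\n:\xi\in\n_{F'}\}.
\]
This is a vector bundle over $C_v$. Both $\dim C_v$ and the codimension of $\n_v$ in $\n_E$ equal the number of inversions of $v$ modulo translation. So $Z_w$ and $Z_{w'}$ are disjoint, irreducible, and of the same dimension $\dim\bar\n$.

It follows that $\overline{Z}_{w'}\cap Z_w$ is a proper closed subset of $Z_w$. It is stable under the stabilizer of $E$, which is transitive on $C_w$. So its fiber over $F$ defines a proper closed subset $Y_{w'}\subset\n_w$.

For $L$ near $E$, choose $g(L)\in GL_n(\K)$ algebraically with $g(L)E=L$ and $g(E)=1$. The map $(L,L')\mapsto(g^{-1}L',g^{-1}\eta g)$ sends a dense subset of the given subvariety into $Z_{w'}$, and it sends $(E,F)$ to $(F,\eta)$. Hence $\eta\in Y_{w'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any $w\in\tilde S_n$ and a very general $\eta\in\n_w$. By Proposition~\ref{prop:newton}, $\eta$ is minimal of type $\mu(w)$. So $(E,F)\in X_p\times X_{p'}$ for some paths of content $\mu(w)$, and $w(p,p')=w$ by Lemma~\ref{lem:steinberg}. By Proposition~\ref{prop:binomial}, $\eta$ has Jordan type $\Gamma_w(i,j)$ on $V_{ij}$. Thus $\Gamma_w\le J^{p,p'}$, and \eqref{eq:upper} gives
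\[
\Gamma_w=J^{p,p'}.
\]
By Proposition~\ref{prop:generic}(2) we may assume that $(p,p')$ is dominant. Then $(p,p'^\vee)$ is compatible and satisfies \eqref{eq:asymptotic}. That equation determines the pair up to translation, and the pair determines $w$ through $\Gamma_w=J^{p,p'}$. So the map in (1) is well defined and injective.

Conversely, let $(p,p')$ be any dominant pair of content $\mu$. Lemma~\ref{lem:extend} gives an element $w$ satisfying \eqref{eq:asymptotic} with $q=p'^\vee$. By uniqueness, $(p,p')$ is a translate of the pair just attached to $w$. Hence $\mu(w)=\mu$, $J^{p,p'}=\Gamma_w$ and $w(p,p')=w$. This completes the proof of (1), and proves (2) for dominant pairs.

Every orbit contains a dominant pair, and $J^{p,p'}$ is constant on orbits, so (2) holds for all pairs. Dominant pairs with the same $w$ are translates of each other, which gives (3).
\end{proof}

We record a consequence for later use.

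\begin{corollary}\label{cor:open}
Let $w=w(p,p')$. Every $\eta$ in a nonempty Zariski open set $\mathcal U_w\subset\n_w$ is minimal of type $\mu(w)$ and satisfies $(E,F)\in\overline X_p\times\overline X_{p'}$ for a suitable identification $\K^n=\bigoplus K_r$.
\end{corollary}

\begin{proof}
Choose $N$ with $t^{-N}E_0\subset F_0\subset t^NE_0$. If $\eta$ is minimal of type $\mu(w)$ and $(E,F)\in X_{\tilde p}\times X_{\tilde p'}$, then $|\tilde p_r(0)-\tilde p'_r(0)|\le N\mu_r$ for all $r$. So only finitely many $w'=w(\tilde p,\tilde p')$ can occur. Remove the corresponding sets $Y_{w'}$, $w'\ne w$, from the open set of Proposition~\ref{prop:newton}. On the rest, $(\tilde p,\tilde p')$ lies in the orbit of $(p,p')$. The action of $\Z^\ell\rtimes W_\mu$ is realized by rescaling the factors by powers of $z$ and reordering them.
\end{proof}

\section{Kazhdan--Lusztig Cells}\label{sec:KL}

We recall the affine matrix ball construction \cite{CPY}, whose pictures are the transposes of ours. Its input is a translation invariant set $w$ of balls with distinct values and distinct positions. A \emph{channel} is a stream with the largest possible number of classes. The \emph{southwest channel} $C$ has the following property: for each ball $b$ of any channel, some ball of $C$ has position at least $\pos b$ and value at most $\val b$. Write $C=(\dots\prec x_0\prec x_1\prec\cdots)$, and number all balls by
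\[
d^C(b)=\max\{k+m:\ x_k=b_0\prec b_1\prec\dots\prec b_m=b\}.
\]
The balls with a given number form an antichain $(i_1,j_1),\dots,(i_u,j_u)$, where $j_1<\dots<j_u$. Its \emph{outer corners} are $(i_1,j_2),\dots,(i_{u-1},j_u)$, and its \emph{back corner} is $(i_u,j_1)$. The back corners of all these antichains form a stream $\Sigma_1$, and the outer corners form a new set of balls $\fw(w)$. Repeating with $\fw(w)$ gives streams $\Sigma_2,\Sigma_3,\dots$.

The output is $\Phi(w)=(\bar P',\bar Q',\rho)$. The $r$-th rows of $\bar P'$ and $\bar Q'$ are the residues of the values and of the positions in $\Sigma_r$. The entry $\rho_r$ is the sum of $\lceil i/n\rceil-\lceil j/n\rceil$ over the classes of $(i,j)\in\Sigma_r$.

We use the following results from \cite[Sections 5 and 6]{CPY}. The map $\Phi$ is injective. For fixed tabloids of shape $\mu$, the vectors $\rho$ in its image form a cone given by one lower bound on $\rho_{k+1}-\rho_k$ for each $k$ with $\mu_k=\mu_{k+1}$. The backward construction $\Psi$ is defined for all $\rho\in\Z^\ell$, inverts $\Phi$ on this cone, and is invariant under the reflections in its walls.

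\begin{theorem}\label{thm:ambc}
For all paths $p,p'$ of content $\mu\vdash n$,
\[
w(p,p')=\Psi\big(\bar T(p),\bar T(p'),p'(0)-p(0)\big).
\]
If $(p,p')$ is dominant, this triple is $\Phi(w(p,p'))$.
\end{theorem}

We will show that one step of the construction amounts to intersecting both flags with the kernel of $\pr_1$. Let $(p,p')$ be dominant and $w=w(p,p')$. For $j_0<j$, let $\ch_{j_0}(i,j)$ be the largest size of a chain of balls with $\val b\le i$ and $j_0<\pos b\le j$.

Take $\gamma$ to be a very general element of $\mathcal U_w$, and take a very general $(L,L')\in X_p\times X_{p'}$. Then the largest Jordan block of $\gamma$ on $(L_i\cap L'_j)/(L_i\cap L'_{j_0})$ has size $\ch_{j_0}(i,j)$. Indeed, this is an open condition on the pairs in position $w$, and it holds at $(E,F)$ by Proposition~\ref{prop:binomial}. Put
\[
D_r(i,j)=\deg\pr_r(L_i\cap L'_j),\qquad D=D_1.
\]

\begin{lemma}\label{lem:limit}
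We have $D(i,j)=\limsup_{j_0\to-\infty}\big(\ch_{j_0}(i,j)+B^{p'}_{\{1\}}(j_0)\big)$.
\end{lemma}

\begin{proof}
Let $W=\ker\pr_r$. Additivity of degrees gives
\[
D_r(i,j)+\dim\frac{L_i}{L_i\cap L'_j}=A^p_{\{r\}}(i)+\dim\frac{L_i\cap W}{L_i\cap L'_j\cap W}.
\]
For $r\notin I$ we have $\deg\pr_I(L_i\cap W)=A^p_{I\cup\{r\}}(i)-A^p_{\{r\}}(i)$. Apply Lemma~\ref{lem:distance} inside $W$, as in Proposition~\ref{prop:generic}. The right side becomes
\[
\max_{I\ni r}\big(A^p_I(i)-B^{p'}_{I\setminus r}(j)\big)=c'_r+\max_{I\ni r}\big(\bar A_I(i)-\bar B_{I\setminus r}(j)+(c-c')(I)\big),
\]
where $\bar A_I=A^p_I-c(I)$ and $\bar B_I=B^{p'}_I-c'(I)$.

Suppose $\mu_r=\mu_1$. The transposition $(1\,r)$ preserves $\bar A$ and $\bar B$ by Lemma~\ref{lem:symmetry}. By dominance, it does not decrease $(c-c')(I)$ when $r\in I$. So $D_r-c'_r\le D_1-c'_1$, which means that
\[
D_r(i,j)-B^{p'}_{\{r\}}(j_0)\le D_1(i,j)-B^{p'}_{\{1\}}(j_0)\qquad\text{for all }j_0.
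\]
If $\mu_r<\mu_1$, the same inequality holds strictly for $j_0\ll0$.

For $j_0\ll0$ we have $\ch_{j_0}(i,j)=\delta_1(L_i\cap L'_j,L'_{j_0})$. By Lemma~\ref{lem:distance}, this is at most $D(i,j)-B^{p'}_{\{1\}}(j_0)$. Replacing $j_0$ by $j_0-Nn$ amounts to taking $y=\phi^{-N}$ in that lemma. Equality then holds when $\sum a_r^{-N}\theta_{\{r\}}\ne0$, where the sum is over a fixed set of indices with $\mu_r=\mu_1$ that contains $1$. These $a_r$ are distinct, so by the Vandermonde determinant the sum is nonzero for infinitely many $N$.
\end{proof}

Write $d(b)=D(b)$ for a ball $b$. The balls weakly northwest of a given point have finitely many maximal elements, and $\limsup$ commutes with finite maxima. So Lemma~\ref{lem:limit} gives
\begin{equation}\label{eq:proper}
D(i,j)=\max\{d(b):\val b\le i,\ \pos b\le j\},\qquad d(b)=1+\max_{b'\prec b}d(b').
\end{equation}
Also $d(b+(n,n))=d(b)+\mu_1$. A channel has $\mu_1$ classes, so $d$ numbers it by consecutive integers. We index the southwest channel so that $d(x_k)=k$.

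\begin{lemma}\label{lem:channel}
We have $d=d^C$.
\end{lemma}

\begin{proof}
By \eqref{eq:proper}, $d\ge d^C$. For the converse, first let $b$ lie on a channel. Choose $N$ with $\pos x_N\ge\pos b$ and $\val x_N\le\val b$. For any ball $b'$, put
\[
\alpha(b')=\max\{k:\pos x_k<\pos b'\},\qquad\beta(b')=\max\{k:\val x_k<\val b'\}.
\]
Then $\alpha(b)\le N-1\le\beta(b)$.

Let $b_1\prec\dots\prec b_m=b$ be a chain with $\pos b_1>j_0$. Let $r$ be the least index with $\alpha(b_r)\le\beta(b_r)$, and put $k=\alpha(b_r)\le N-1$. Then $x_k\prec b_r$, so
\[
d^C(b)\ge k+m-r+1.
\]
Next, $\pos x_{k+1}\ge\pos b_r>j_0$. If $r>1$, then $\beta(b_{r-1})<\alpha(b_{r-1})\le k$, and hence $b_{r-1}\prec x_{k+1}$. The chain $b_1,\dots,b_{r-1},x_{k+1},\dots,x_N$ shows that
\[
\ch_{j_0}(x_N)\ge r-1+N-k.
\]
Adding the two inequalities for a longest chain, we get $d^C(b)+\ch_{j_0}(x_N)\ge\ch_{j_0}(b)+N$. By Lemma~\ref{lem:limit}, $d^C(b)+d(x_N)\ge d(b)+N$, that is, $d^C(b)\ge d(b)$.

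Now let $b$ be arbitrary. Among the balls numbered $d(b)-1$ with position less than $\pos b$, let $f(b)$ have the largest position. It has the least value among them, so $f(b)\prec b$ by \eqref{eq:proper}. Each level set of $d$ is a finite antichain, which we order by position. The map $f$ weakly preserves these orders and commutes with translation.

Hence $f^{\mu_1}$, followed by translation by $(n,n)$, is an order preserving map from a level set to itself. Each of its orbits reaches a fixed point, and a fixed point lies on a channel. So $f^m(b)$ lies on a channel for some $m$, and
\[
d^C(b)\ge d^C(f^m(b))+m=d(f^m(b))+m=d(b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambc}]
Let $(p,p')$ be dominant, and keep the notation above. Write
\[
\nabla g(i,j)=g(i,j)-g(i-1,j)-g(i,j-1)+g(i-1,j-1).
\]
Then $\nabla\deg(L_i\cap L'_j)$ is the indicator function $\mathbf 1_w$ of the balls. By \eqref{eq:proper} and Lemma~\ref{lem:channel}, the region $D\ge m$ is the union of the southeast quadrants of the balls with $d^C=m$. Therefore $\nabla D=\mathbf 1_w-\mathbf 1_{\fw(w)}$. Since $\deg(L_i\cap L'_j)=D(i,j)+\deg(\hat L_i\cap\hat L'_j)$, we obtain
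\[
\nabla\deg(\hat L_i\cap\hat L'_j)=\mathbf 1_{\fw(w)}.
\]
Thus $\fw(w)$ is the relative position of $\hat L$ and $\hat L'$.

We have $D(i,j)=p_1(i)$ for $j\gg i$, and $D(i,j)=p'_1(j)$ for $i\gg j$. So the back corner numbered $m$ is $(i,j)$, where $i$ and $j$ are the least integers with $p_1(i)=m=p'_1(j)$. This proves the case $r=1$ of the formula
\[
\Sigma_r=\{(i,j):p_r(i)=p'_r(j),\ \ p(i)-p(i-1)=p'(j)-p'(j-1)=\epsilon_r\}.
\]

By Lemma~\ref{lem:cells}, $(\hat L,\hat L')$ is very general in $X_{\hat p}\times X_{\hat p'}$, and the pair $(\hat p,\hat p')$ is still dominant. Deleting the zero steps renumbers values and positions monotonically. This commutes with the construction of the streams and with the formula. So the formula holds for all $r$ by induction on $\ell$. It gives $\bar P'=\bar T(p)$, $\bar Q'=\bar T(p')$ and $\rho=p'(0)-p(0)$.

For fixed tabloids, $m_k(p)-m_k(p')$ equals $\rho_{k+1}-\rho_k$ plus a constant. By Theorem~\ref{thm:main} and the case just proved, the cone where all these numbers are nonnegative is the image cone of $\Phi$. An element $s_k\in W_\mu$ preserves both tabloids and acts on $\rho$ as the reflection in the wall $m_k(p)=m_k(p')$. Both sides of the asserted identity are invariant under these reflections, so it holds for all pairs.
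\end{proof}

In Example~\ref{ex:main}, the theorem gives $\Phi(w)=(13/2/4,\ 14/2/3,\ (4,-1,0))$. The tabloids $\bar Q'$ and $\bar Q$ come from the labels $p'$ and $p'^\vee$ of one component for opposite orderings of the factors. This is the geometric source of the affine evacuation in \cite[Theorem 5.10]{HZ}.

We turn to $SL_n$. Its affine flag variety is a connected component of $Fl_n$. Its minimal Goresky--Kottwitz--MacPherson strata $\mathcal S_\mu$ are indexed by the partitions $\mu\vdash n$ \cite[0.6]{FKV}. A traceless $\gamma$ lies in $\mathcal S_\mu$ if and only if $\gamma+at^{-1}$ is minimal of type $\mu$ for generic $a\in\C$; see \cite[\S2.2]{BH}.

\begin{corollary}\label{cor:cells}
For $\mu\vdash n$ and every $\gamma\in\mathcal S_\mu$, the following subsets of $\tilde S_n^{(0)}$ coincide:
\begin{enumerate}
\item the set of $w$ for which a generic element of $\n_w\cap\mathfrak{sl}_n(\K)$ lies in $\mathcal S_\mu$;
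\item the set of generic relative positions of pairs of components of the affine Springer fiber of $\gamma$;
\item the two-sided Kazhdan--Lusztig cell of shape $\mu$.
\end{enumerate}
If the first (respectively second) component in (2) is fixed, the relative positions form a right (respectively left) cell.
\end{corollary}

\begin{proof}
Adding a scalar in $t^{-1}\mathcal O$ changes neither the Springer fiber nor the differences of the eigenvalues, and $\n_w=(\n_w\cap\mathfrak{sl}_n(\K))\oplus t^{-1}\mathcal O$. So (1) equals (3) by Proposition~\ref{prop:newton}.

Two flags have relative position in $\tilde S_n^{(0)}$ exactly when they lie in the same connected component of $Fl_n$. Translating a pair of paths moves both flags into any given connected component. So (2) equals (3) by Theorem~\ref{thm:main}.

Right and left cells are the fibers of $\bar P'$ and $\bar Q'$ \cite{Shi91,CPY}. The last claim now follows from Theorem~\ref{thm:ambc}.
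\end{proof}

The equality of (1) and (2) is Lusztig's conjecture \cite[2.3]{Lu20} for $SL_n$, in the form stated in \cite[0.8(b)]{FKV}.

\section{The Conjecture on Jordan Types}\label{sec:conj}

Let $\mathcal N_w$ be the set of $\eta\in\n_w$ whose Jordan type on $V_{ij}$ is $\Gamma_w(i,j)$ for all $i,j\in\Z$. Conjecture 6.1 of \cite{HZ} asks for an open set inside $\mathcal N_w$. We take this to mean a nonempty Zariski open set. Infinitely many conditions are involved, and this matters.

\begin{example}
Let $n=2$ and $w=[2,1]$. Then $\eta=t^{-1}H+O(t^{-2})$, where $H$ is an arbitrary $2\times2$ matrix. For $m\ge1$ we have $\Gamma_w(2m+1,1)=(m+1,m-1)$. The operator $\eta$ has this Jordan type on $V_{2m+1,1}$ exactly when $(H^m)_{11}\ne0$. The union of the hypersurfaces $(H^m)_{11}=0$ is Zariski dense.
\end{example}

\begin{theorem}\label{thm:conj}
Let $w\in\tilde S_n$ correspond to the compatible pair $(p,q)$.
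\begin{enumerate}
\item The set $\mathcal N_w$ is a countable intersection of nonempty Zariski open sets, and it contains $\eta^\circ$.
\item It contains a nonempty Zariski open set if and only if all the inequalities \eqref{eq:compatible} are strict. In particular, this holds when $\mu(w)$ has distinct parts.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{prop:binomial}. For (2), write $q=p'^\vee$.

Suppose that the inequalities are strict. By Proposition~\ref{prop:generic}(3), there is $N$ such that for $i-j\ge N$ the numbers $S_k(i,j)$ are positive and increasing in $k$, and each is attained only at $I=[k]$. Let $\mathcal U\subset\mathcal U_w$ be the set of $\eta$ with the correct Jordan type on $V_{ij}$ whenever $i-j<N+n$. Up to translation only finitely many of these spaces are nonzero, so $\mathcal U$ is open and nonempty.

Let $\eta\in\mathcal U$, so that $(E,F)\in\overline X_p\times\overline X_{p'}$. For $N\le i-j<N+n$ we have $\delta_k(E_i,F_j)=S_k(i,j)$. By Lemmas~\ref{lem:reflect} and~\ref{lem:distance}, this forces
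\[
\deg\pr_{[k]}E_i-\deg(F_j\cap K_{[k]})=A^p_{[k]}(i)-B^{p'}_{[k]}(j).
\]
By periodicity, this identity holds for all $i$ and $j$. So for all $i-j\ge N$, the maximum in Lemma~\ref{lem:distance} is attained only at $[k]$, and $\delta_k(E_i,F_j)=S_k(i,j)$. Hence $\mathcal U\subset\mathcal N_w$.

Now suppose that equality holds in \eqref{eq:compatible} for some $k$, and take the least such $k$. For $i-j\gg0$, the sets attaining $S_k(i,j)$ are $I_r=[k-1]\cup\{r\}$, with $r$ in an interval $k\le r\le k_1$ where $k_1>k$. Assume that $\mathcal N_w$ contains a nonempty open set $\mathcal U$, and choose a very general $\eta\in\mathcal U\cap\mathcal U_w$.

The ratio $a_k/a_{k+1}$ for $\eta$ is not a root of unity. To see this, let $R$ be the edge polynomial from Proposition~\ref{prop:newton}, and let $\zeta\ne1$ be a root of unity. The resultant of $R(u)$ and $R(\zeta u)$ is a polynomial on $\n_w$. It is nonzero, because by Theorem~\ref{thm:main} every minimal element of type $\mu(w)$ has a conjugate in $\n_w$.

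Near $(E,F)$, all pairs in $\overline X_p\times\overline X_{p'}$ have position $w$. They can be written as $(gE,gF)$, where $g$ depends algebraically on the pair and $g=1$ at $(E,F)$. The condition $g^{-1}\eta g\in\mathcal U$ defines a nonempty open subset $\Omega$ of the product, on which all Jordan types are given by $\Gamma_w$. Fix $(L,L')\in\Omega$ with all the degrees in Lemma~\ref{lem:reflect} generic. Then $T^\circ=\{y\in T:(yL,L')\in\Omega\}$ is open and nonempty.

Choose $i$ and $j$ with $p(i)-p(i-1)=q(j+1)-q(j)=\epsilon_k$. We claim that the maps $\theta_{I_r}$ for the lattices $L_i,L'_j$ are proportional. The map $\theta_I$ is determined up to a scalar by two subspaces: the image $U_I$ of $L_i\cap\ker\pr_I$ in $L_i/zL_i$, and the image $U'_I$ of $L'_j\cap K_I$ in $L'_j/zL'_j$.

The space $U_I$ lies in the hyperplane $L_{i-1}/zL_i$ exactly when $A^p_I(i)>A^p_I(i-1)$. This fails for $I=[k-1]$. It holds for $I=[k]$, and so for every $I_r$ by Lemma~\ref{lem:symmetry}. Since $U_{I_r}$ has codimension one in $U_{[k-1]}$, we get
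\[
U_{I_r}=U_{[k-1]}\cap(L_{i-1}/zL_i).
\]
Dually, $U'_I$ contains the line $zL'_{j+1}/zL'_j$ exactly when $B^{p'}_I(j+1)>B^{p'}_I(j)$, and therefore
\[
U'_{I_r}=U'_{[k-1]}+zL'_{j+1}/zL'_j.
\]
Neither space depends on $r$. So $\theta_{I_r}=\beta_r\theta_{I_k}$ with $\beta_r\in\C^\times$, as claimed.

Apply Lemma~\ref{lem:distance} to $y\phi^{-N}$, with $y\in T$ and $N$ large. It shows that $\delta_k(yL_{i+Nn},L'_j)<S_k(i+Nn,j)$ whenever $y$ lies on the hyperplane
\[
\sum_{r=k}^{k_1}\beta_ra_r^{-N}y_r=0.
\]
By \eqref{eq:jordan} and Proposition~\ref{prop:generic}(3), the Jordan type at such a point is not $\Gamma_w(i+Nn,j)$. These hyperplanes are pairwise distinct, because $a_k/a_{k+1}$ is not a root of unity. Their union is therefore Zariski dense and meets $T^\circ$, a contradiction.
\end{proof}

\end{document}
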